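\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\var}{var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\title{Ballistic annihilation with clusters of moving particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study three-velocity ballistic annihilation in which both stationary and moving particles start in clusters of random size. We compute the critical density when the moving clusters are geometric and the stationary clusters are arbitrary. For arbitrary laws of both sizes, we determine the critical odds up to absolute constants. In general there is no exact formula in terms of the two laws: among aperiodic moving-cluster laws with bounded mean residual size, the geometric laws are the only ones for which the critical density never depends on the particle spacings. These results address a question of Junge, Ortiz San Miguel, Reeves, and Rivera S\'anchez.
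\end{abstract}

\maketitle

\section{Introduction}

In \emph{ballistic annihilation} (BA), particles start at the points of a renewal process on the line, travel at constant random velocities, and destroy each other in pairs when they meet. The two-velocity model goes back to Elskens and Frisch \cite{EF}. In the symmetric three-velocity model, a particle is a stationary \emph{blockade} with probability $p$, and is otherwise a \emph{left} or \emph{right arrow} of unit speed. Droz et al.\ \cite{DRFP} and Krapivsky et al.\ \cite{KRL} predicted that blockades survive exactly when $p>1/4$. Haslegrave, Sidoravicius, and Tournier \cite{HST} proved this, and found that the threshold is \emph{universal}: it is the same for all continuous laws of the spacings. See \cite{HT,CJR} for other universal quantities.

Junge, Ortiz San Miguel, Reeves, and Rivera S\'anchez \cite{JORR} replaced each blockade by a cluster of $X$ blockades and proved that
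\begin{equation}\label{eq:old}
p_c=\frac{1}{(\E X+1)^2+\var (X)}.
\end{equation}
They asked what happens when arrows are clustered too, and conjectured that $p_c$ increases with the mean and variance of the arrow cluster size. Some cases can be read off from work on coalescing BA. Benitez et al.\ \cite{BJLRR} solved a family of models that includes geometric arrow clusters with single blockades. Affeld et al.\ \cite{ADJLPR} solved a larger family that includes the case in which both sizes are geometric. In all of these results the arrows are memoryless, and the threshold is universal.

We treat arbitrary cluster laws for both kinds of particle. We extend \eqref{eq:old} to geometric arrow clusters, find the order of magnitude of the threshold in every case, and show that universality fails once arrows have memory.

\subsection{Notation}

Let $(x_n)_{n\in\Z}$ satisfy $x_0=0$ and have independent increments with a common atomless law $\lambda$ on $(0,\infty)$. Let $X$ and $Y$ be nonnegative integer-valued random variables, neither almost surely zero, with laws $\mu=(\mu_k)$ and $\nu=(\nu_k)$. Independently of everything else, each site $x_n$ receives a cluster of $X$ blockades with probability $p$, a cluster of $Y$ left arrows with probability $(1-p)/2$, and a cluster of $Y$ right arrows with probability $(1-p)/2$. A site whose cluster has size $0$ is \emph{empty}. When clusters of sizes $a$ and $b$ meet, each loses $a\wedge b$ particles. Almost surely the configuration is \emph{generic}, meaning that the numbers $x_j-x_i$ and $(x_j-x_i)/2$ for $i<j$ are all distinct. In particular, no two collisions are simultaneous. The model of \cite{JORR} is the case $Y\equiv1$.

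Let $q=q(p)$ be the probability that an arrow reaches $0$ in the process restricted to the particles in $(0,\infty)$. Blockades survive with positive probability if and only if $q<1$. We have $q(0)=1$ and $q(1)=0$. Since $q$ is not known to be monotone, we follow \cite{BJLRR} and set
\[
p_c^-=\inf\{p: q(p)<1\},\qquad p_c^+=\sup\{p:q(p)=1\}.
\]
We write $p_c$ when these agree.

Let $r_-$ and $r_+$ be the infimum and supremum of the \emph{mean residual size} $\E[Y-l\mid Y\ge l]$ over integers $l\geq1$ with $\P(Y\ge l)>0$. For example, $r_+<\infty$ when $Y$ is bounded, Poisson, or negative binomial. We call $\nu$ \emph{geometric} if there is $\alpha\in[0,1)$ with $\nu_l=\nu_1\alpha^{l-1}$ for all $l\ge1$, the atom $\nu_0$ being unrestricted. In that case $r_-=r_+=\alpha/(1-\alpha)$. Finally, put $f(t)=\E t^X$ and $g(t)=(1-f(t))/(1-t)$.

\subsection{Results}

The first theorem gives explicit bounds that coincide for geometric $\nu$.

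\begin{theorem}\label{thm:main}
Suppose that $\E Y^2<\infty$, and define
\[
p_*(r)=\frac{\E Y^2}{\E Y^2+\E X^2+(2+4r)\E X}.
\]
For every $\mu$ and $\lambda$,
\begin{equation}\label{eq:bounds}
p_*(r_+)\le p_c^-\le p_c^+\le p_*(r_-).
\end{equation}
If $\nu$ is geometric and $r=\alpha/(1-\alpha)$, then $p_c=p_*(r)$ and $q=1$ on $[0,p_c]$. Moreover, $q$ is continuous and strictly decreasing on $[p_c,1]$, and for $p>p_c$ it is the unique solution in $[0,1)$ of
\begin{equation}\label{eq:q}
\frac{1-p}{p}\,\E Y^2=(2+4r)\,q\,g(\rho)+q^2\big(2g'(\rho)+f'(\rho)\big),\qquad \rho=\alpha+(1-\alpha)q.
\end{equation}
\end{theorem}

Taking $Y\equiv1$ gives \eqref{eq:old}.\footnote{In this case \eqref{eq:q} reads $p=(1-q)^2/\big(1+q^2-2qf(q)-(1-q^2)q^2f'(q)\big)$. The arXiv version of \cite{JORR} has a plus sign before the last term. The minus sign is the one that returns the formula $q=p^{-1/2}-1$ of \cite{HST} when $X\equiv 1$.} Taking $\mu$ geometric as well, with $\mu_0=\nu_0=0$, gives the corresponding values of $p_c$ in \cite{BJLRR,ADJLPR}. The second theorem covers every pair $(\mu,\nu)$.

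\begin{theorem}\label{thm:order}
The following hold for every $\lambda$.
\begin{enumerate}[label=(\alph*)]
\item If $\E X$ and $\E Y$ are finite, then
\[
2^{-15}\Lambda\le\frac{p_c^-}{1-p_c^-}\le\frac{p_c^+}{1-p_c^+}\le 72\,\Lambda,
\qquad\text{where }\ \Lambda=\inf_{s\in\{1,2,\dots\}}\frac{\E[Y(Y\wedge s)]}{\E[X(X\wedge s)]}.
\]
\item If $\E X+\E Y=\infty$, let $J=\sum_{y\ge1}y\nu_y/\E[X\wedge y]$. Then $p_c=0$ if $J<\infty$, and $p_c=1$ if $J=\infty$.
\end{enumerate}
\end{theorem}

One would like to replace these estimates by an exact formula in $\mu$ and $\nu$. The third theorem shows that there is none, and identifies the arrow laws for which there is one.

\begin{theorem}\label{thm:spacing}
Suppose that $r_+<\infty$ and that the support of $\nu$ has greatest common divisor $1$. If $\nu$ is not geometric, then there are a two-point law $\mu$ and atomless spacing laws $\lambda,\lambda'$ such that
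\[
p_c^+(\mu,\nu,\lambda')<p_c^-(\mu,\nu,\lambda).
\]
Consequently, among such $\nu$, the threshold is independent of the spacing law for every $\mu$ if and only if $\nu$ is geometric.
\end{theorem}

For instance, universality fails when $Y$ is uniform on $\{1,2\}$. It is restored to leading order when blockade clusters are large, as the following immediate consequence of \eqref{eq:bounds} shows.

\begin{corollary}
Fix $\nu$ with $r_+<\infty$. If $\E X^2/(1+\E X)\to\infty$ along a sequence of laws $\mu$ with finite variance, then $p_c^\pm\sim\E Y^2/\E X^2$, uniformly in $\lambda$.
\end{corollary}

The conjecture of \cite{JORR} therefore holds to leading order in this regime. It also holds among geometric laws with $\nu_0=0$, since there $\E Y^2=(1+r)(1+2r)$ and $p_*(r)$ increases with $r$. As a comparison between arbitrary laws it is false.

\begin{corollary}
There are $\mu,\nu,\nu'$ such that $\nu'$ has larger mean and larger variance than $\nu$, but $p_c^+(\mu,\nu',\lambda)<p_c^-(\mu,\nu,\lambda)$ for every $\lambda$.
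\end{corollary}

\begin{proof}
Take $X\equiv k$, so that $\Lambda=\E[Y(Y\wedge k)]/k^2$. Let $\nu$ put mass $1/k$ on $k$ and the rest on $1$. Let $\nu'$ put mass $k^{-4}$ on $k^3$ and the rest on $2$. The mean of $\nu$ is below $2$ and its variance is below $k$. The mean of $\nu'$ is above $2$ and its variance is asymptotic to $k^2$. The respective values of $\Lambda$ are at least $1/k$ and at most $5/k^2$. Apply Theorem~\ref{thm:order} with $k$ large.
\end{proof}

\subsection{Discussion}

Universality in \cite{HST,JORR,BJLRR,ADJLPR} comes from symmetry. Arrows approach a blockade from two independent sides, and the probabilities of the various orders of arrival can be paired so that the spacing law drops out. With clusters, the outcome also depends on how many arrows travel with the one that arrives first. This number is independent of the arrival time when $\nu$ is geometric. In general it is not, because a cluster that has come a long way may have been worn down. The resulting correlation appears explicitly in \eqref{eq:critical} below.

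The pair $(\mu,\nu)$ enters Theorem~\ref{thm:order} through a comparison at every scale $s$. At $s=1$ one compares the densities of blockades and arrows, and as $s\to\infty$ one compares second moments. Up to constants, blockades survive when they win the comparison at some scale.

\subsection{Proof Overview}

The earlier proofs derive a scalar recursion for $q$ and then use a continuity argument to choose among its roots. With arrow clusters, the whole law of the number of arrivals is unknown, so we need an equation for a distribution. Section~\ref{sec:inv} supplies one: the difference between the numbers of arrivals from the two sides keeps its law when a random site is inserted at the origin. It follows from a deterministic identity for finite configurations. Without blockades, it is a form of the Wiener--Hopf factorization \cite[Chapter XII]{Feller}.

Section~\ref{sec:bal} converts this invariance into an inequality for every even convex test function, with equality when $q<1$. Because the inequality is also valid when $q=1$, no continuity argument is needed. The test function $y^2$ gives Theorem~\ref{thm:main} in Section~\ref{sec:main}. Functions that switch from quadratic to linear growth give Theorem~\ref{thm:order} in Section~\ref{sec:order}. Section~\ref{sec:spacing} proves Theorem~\ref{thm:spacing} by perturbing the model without blockades.

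The renewal structure of arrivals and the weighting of an arrival by $z$ to the power of its index are taken from \cite{HST}. The sums over pairs of arrivals extend those of \cite{JORR}. Writing a three-way comparison of arrival times as a difference of two-way comparisons is a device from \cite{ADJLPR}.

\subsection{Further Questions}

We do not prove that $p_c^-=p_c^+$ for general $\nu$. Outside the geometric case we only confine the transition to the windows in Theorems~\ref{thm:main} and~\ref{thm:order}. It also remains to remove the hypotheses of Theorem~\ref{thm:spacing}. Our argument does not decide, for example, whether the threshold is universal when $Y\equiv2$ and $X$ takes odd values.

\section{Invariance}\label{sec:inv}

This section establishes the distributional identity behind all three theorems. We first describe the arrivals at the origin.

Fix $z\in(0,1]$. Let $T$ be an independent random variable with $\P(T\ge n)=z^n$, and run the process with only the sites $1,\dots,T$. The case $z=1$ is the untruncated process on $(0,\infty)$. Let $N$ be the number of arrows that reach $0$. List their arrival times with multiplicity as $\tau_1\le\tau_2\le\cdots$, with $\tau_j=\infty$ for $j>N$. For $j\le N$, the \emph{overshoot} $o_j$ is the number of $j'>j$ with $\tau_{j'}=\tau_j$. Let $Q(y)$ be the probability that there is an arrival and the first cluster to arrive contains $y$ arrows. Put $q_z=\sum_{y\ge1}Q(y)$, so that $q_1=q$ and $q_z\le z$.

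\begin{lemma}\label{lem:arr}
\begin{enumerate}[label=(\alph*)]
\item Whether, and how many, arrows from site $n$ reach $0$ does not depend on later sites. If at least one does, then the subsequent arrivals at $0$ are the arrows that reach $x_n$ in the process restricted to later sites.
\item If $q_z<1$, then $N$ has law $(1-q_z)\sum_{n\ge0}Q^{*n}$. If $q_z=1$, then $N=\infty$ almost surely. Given $j\le N$, the variable $N-j-o_j$ is independent of $(\tau_j,o_j)$ and distributed as $N$.
\item Given $j\le N$ and $\tau_j$, the law of $o_j$ is a mixture, over $l\geq 1$, of the laws of $Y-l$ conditioned on $Y\ge l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the space-time ray that leaves $x_n$ with velocity $-1$. No particle crosses it from right to left. Hence the number $h$ of particles that reach it from the left is determined by $x_n$ and the sites before $n$. If site $n$ holds $y$ left arrows, then $(y-h)^+$ of them reach $0$. If $y>h$, then no particle from the earlier sites gets past the ray. This proves (a), and (b) follows because the sites are independent and $T$ is memoryless.

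Suppose that the sites before $n$ produce $n_0<j$ arrivals, and let $l=h+j-n_0$. The $j$th arrival comes from site $n$ exactly when $T\ge n$ and that site holds $y\ge l$ left arrows. In that case $o_j=y-l$. This proves (c).
\end{proof}

Define $N'$, $\sigma_i$, and $o_i'$ in the same way for the right arrows that reach $0$ in an independently truncated process on $(-\infty,0)$, and put $\sigma_0=0$. Suppose that $q_z<1$. Merge the two lists of arrivals in order of time and delete the first $k$ arrows, or all of them if there are fewer. Let $D_k$ be the number of remaining left arrows minus the number of remaining right arrows. Thus $D_0=N-N'$. With $X$ and $Y$ independent of the arrivals, let $D^*$ equal $D_X$ with probability $p$, and equal each of $D_0\pm Y$ with probability $(1-p)/2$.

\begin{proposition}\label{prop:inv}
If $q_z<1$, then for every bounded $\phi\colon\Z\to\mathbb R$,
\[
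\E\phi(D_0)=z\,\E\phi(D^*)+(1-z)\phi(0).
\]
\end{proposition}

We may assume that $\phi(0)=0$. A \emph{word} $\omega$ is a generic deterministic configuration on finitely many sites $x_1<\dots<x_n$. Write $\omega[i,j]$ for its restriction to sites $i,\dots,j$, evolving on its own. Let $\cL$ consist of the word with no sites together with all words in which a left arrow from the last site survives. Let $\cR$ consist of the word with no sites together with all words in which a right arrow from the first site survives. The \emph{charge} of a collection of arrows is the number of left arrows minus the number of right arrows.

We attach a number to each gap and to each site of $\omega$.
\begin{itemize}
\item For $0\le i\le n$, set $\Phi_i=0$ unless $\omega[1,i]\in\cR$ and $\omega[i+1,n]\in\cL$. In that case, collect the right arrows surviving in the first of these words and the left arrows surviving in the second. Let $\Phi_i$ be $\phi$ of their charge.
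\item For $1\le i\le n$, set $\Psi_i=0$ unless $\omega[1,i-1]\in\cR$ and $\omega[i+1,n]\in\cL$. In that case, collect the surviving arrows of these two words in the same way. If site $i$ holds arrows, add them to the collection. If it holds $k$ blockades, remove the $k$ arrows that start closest to $x_i$, or all of them if there are fewer. Let $\Psi_i$ be $\phi$ of the resulting charge.
\end{itemize}

\begin{lemma}\label{lem:word}
Every word satisfies $\sum_{i=0}^n\Phi_i=\sum_{i=1}^n\Psi_i$.
\end{lemma}

\begin{proof}
Right arrows appended to the right end of a word never collide. This gives the following observation.
\begin{quote}
$(*)$ If site $i$ holds a nonempty cluster of right arrows, or if it is empty and $i>1$, then $\omega[1,i]\in\cR$ if and only if $\omega[1,i-1]\in\cR$, and $\Phi_i=\Psi_i$.
\end{quote}
The statement of the lemma is symmetric under reflection, with $\phi(y)$ replaced by $\phi(-y)$. We use induction on $n$. For $n=0$ the only term is $\Phi_0=\phi(0)=0$.

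Suppose first that $n\ge1$ and $\omega$ has no collision. If site $1$ holds right arrows, then every other site is empty or holds right arrows. So $\Phi_0=0$, and $(*)$ matches the other terms. The case in which site $n$ holds left arrows is the reflection of this one. In the remaining case, no initial segment with at least one site is in $\cR$, and no final segment with at least one site is in $\cL$. All terms then vanish, except possibly $\Psi_1$ when $n=1$, and that term is $\phi(0)=0$.

Now suppose that the earliest collision is between sites $a<b$. The sites between them are empty. After reflecting if necessary, site $a$ holds $y\ge1$ right arrows. Form a shorter word $\omega'$ by replacing the block $a,\dots,b$ with a single site. The new site holds the particles left over from this collision, at their original starting point, and is an empty site at $x_a$ if there are none.

Any segment of $\omega$ that contains the block has this collision as its earliest one. After the collision it evolves exactly as the corresponding segment of $\omega'$, so the two have the same survivors with the same starting points. Membership in $\cR$ and $\cL$ is also unchanged. This is true even when the block is at an end of the segment, because leftover right arrows can only come from site $a$ and leftover left arrows only from site $b$. Hence the terms $\Phi_i$ with $i<a$ or $i\ge b$, and $\Psi_i$ with $i<a$ or $i>b$, equal the corresponding terms for $\omega'$. By $(*)$, we have $\Phi_i=\Psi_i$ for $a\le i<b$.

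It remains to check that $\Psi_b$ equals the $\Psi$-term of the new site. By $(*)$, both vanish unless $\omega[1,a-1]\in\cR$ and $\omega[b+1,n]\in\cL$. In that case, the collection for $\Psi_b$ begins with the same arrows as the collection for the new site, together with the $y$ arrows of site $a$. If site $b$ holds left arrows, then the two final charges are plainly equal. Suppose that it holds $k$ blockades. The arrows of site $a$ start closer to $x_b$ than all other arrows of the collection, since their collision is the earliest. So $y\wedge k$ of them are removed first. This leaves either $y-k$ extra right arrows or $k-y$ further removals, exactly as for the new site. The lemma for $\omega$ now follows from the lemma for $\omega'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inv}]
Condition on the word formed by sites $1,\dots,j$. By Lemma~\ref{lem:arr}, the probability that the last arrival from the right starts at site $j$ is $z^j(1-q_z)$ if this word is in $\cL$, and zero otherwise. Here $j=0$ stands for no arrivals. On this event, the arrivals are the surviving left arrows of the word. The same holds on the left with $\cR$. Concatenate the two words, either directly or with a random site at $0$ between them. This gives
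\begin{align*}
\E\phi(D_0)&=(1-q_z)^2\sum_{n\ge0}z^n\,\E\sum_{i=0}^n\Phi_i,\\
z\,\E\phi(D^*)&=(1-q_z)^2\sum_{n\ge0}z^n\,\E\sum_{i=1}^n\Psi_i,
\end{align*}
where the $n$th terms refer to the random word on $n$ consecutive sites. The series converge absolutely, since the same formulas hold for $|\phi|$. They are equal by Lemma~\ref{lem:word}.
\end{proof}

\section{Balance}\label{sec:bal}

We now turn Proposition~\ref{prop:inv} into a relation that involves only the first few arrivals, and so makes sense when $q=1$. Write
\[
\nabla\psi(y)=\psi(y+1)-\psi(y),\qquad \Delta\psi(y)=\nabla\psi(y)-\nabla\psi(y-1).
\]
For $i,j\ge1$ let $B_{ij}=\{i\le N',\,j\le N\}$. When $\sigma_i\wedge\tau_j<\infty$, let $e_{ij}$ be the overshoot of the earlier of these two arrivals. On $B_{ij}$, let $l_{ij}$ be the overshoot of the later one. For even $\psi\colon\Z\to\mathbb R$ define
\[
Z_{ij}=\nabla\psi(e_{ij})+\ind_{B_{ij}}\sum_{y=l_{ij}-e_{ij}}^{l_{ij}}\Delta\psi(y),
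\]
with $Z_{ij}=0$ if $\sigma_i=\tau_j=\infty$. Set
\begin{equation}\label{eq:Gamma}
\Gamma_\psi(k)=\sum_{i+j\le k}\E[\Delta\psi(o_j-o_i');B_{ij}]+\sum_{i+j=k+1}\E Z_{ij},
\end{equation}
where the sums are over $i,j\geq1$. Every term is nonnegative when $\psi$ is even and convex.

\begin{proposition}\label{prop:bal}
Let $z=1$ and $\E Y<\infty$. If $\psi$ is even and convex with $\psi(0)=0$, then
\begin{equation}\label{eq:bal}
(1-p)\,\E\psi(Y)\ge p\,\E\Gamma_\psi(X).
\end{equation}
Equality holds if $q<1$ and at least one of $\E X$ and $\E N$ is finite.
\end{proposition}

\begin{proof}
The proof has three steps. In the first two, $z\in(0,1]$ is any value with $q_z<1$, and $\psi$ is bounded and even with $\psi(0)=0$. Let $\check Q(y)=Q(-y)$, and define the finite symmetric signed measure
\[
\kappa=(1-q_z)^{-2}(\delta_0-Q)*(\delta_0-\check Q).
\]
By Lemma~\ref{lem:arr}(b), $\kappa$ is the convolution inverse of the law of $D_0$. So the bounded even function $\phi=\psi*\kappa$ satisfies
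\begin{equation}\label{eq:deconv}
\E\phi(y+D_0)=\psi(y)\qquad\text{for all }y\in\Z.
\end{equation}

\emph{Step 1: we have $\E[\phi(D_0)-\phi(D_k)]=\Gamma_\psi(k)$.}
Put $d_{ij}=(N-j)-(N'-i)$, and fix $j\le k\wedge N$. The $j$th left arrow is deleted after exactly $i$ right arrows when $\sigma_i<\tau_j<\sigma_{i+1}$ and $i+j\le k$. Its deletion moves the charge from $d_{ij}+1$ to $d_{ij}$. Its contribution to $\phi(D_0)-\phi(D_k)$ is therefore
\[
\sum_{i=0}^{k-j}\big(\ind\{\sigma_i<\tau_j\}-\ind\{\sigma_{i+1}<\tau_j\}\big)\nabla\phi(d_{ij}).
\]
Since $d_{i-1,j}=d_{ij}-1$, summation by parts turns this into
\[
\nabla\phi(d_{0j})+\sum_{i=1}^{k-j}\ind\{\sigma_i<\tau_j\}\Delta\phi(d_{ij})-\ind\{\sigma_{k+1-j}<\tau_j\}\nabla\phi(d_{k+1-j,j}-1).
\]
By Lemma~\ref{lem:arr}(b), given the times and overshoots of the two arrivals, $d_{ij}$ is $o_j-o_i'$ plus an independent copy of $D_0$. This includes $i=0$, with $o_0'=0$. By \eqref{eq:deconv}, the expectation is unchanged if we replace $\phi$ by $\psi$ and $d_{ij}$ by $o_j-o'_i$.

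The right arrows contribute the reflected expression. For $i+j\le k$, the indicators of $\sigma_i<\tau_j<\infty$ and $\tau_j<\sigma_i<\infty$ add up to $\ind_{B_{ij}}$. This gives the first sum in \eqref{eq:Gamma}. The other terms add up to the sum over $i+j=k+1$ of
\[
\nabla\psi(o_j)\ind\{j\le N\}+\nabla\psi(o_i')\ind\{i\le N'\}-\nabla\psi(l_{ij}-e_{ij}-1)\ind_{B_{ij}},
\]
which is $Z_{ij}$.

\emph{Step 2: if $\psi$ is also nondecreasing on $\{0,1,\dots\}$, then \eqref{eq:bal} holds for the truncated process, with equality if $z=1$.}
By \eqref{eq:deconv}, $\E\phi(D_0)=0$ and $\E\phi(D_0\pm Y)=\E\psi(Y)$. Proposition~\ref{prop:inv} and Step 1 give
\[
z\big[(1-p)\E\psi(Y)-p\,\E\Gamma_\psi(X)\big]=-(1-z)\phi(0).
\]
The right side is nonnegative, because $\psi(a-b)\le\psi(a\vee b)$ for $a,b\ge1$, and so
\begin{align*}
-(1-q_z)^2\phi(0)&=2\sum_aQ(a)\psi(a)-\sum_{a,b}Q(a)Q(b)\psi(a-b)\\
&\ge\sum_{a,b}Q(a)Q(b)\big[\psi(a)+\psi(b)-\psi(a-b)\big]\ge0.
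\end{align*}

\emph{Step 3: passing to convex $\psi$.}
An even convex function that vanishes at $0$ is a nonnegative combination of the functions $(|y|-a)^+$ with $a\in\{0,1,\dots\}$. By monotone convergence, we may assume that $\psi$ is one of these. Apply Step 2 to $\psi\wedge M$ and let $M\to\infty$. For each $k$, bounded convergence gives $\Gamma_{\psi\wedge M}(k)\to\Gamma_\psi(k)$. As $\psi\wedge M$ is $1$-Lipschitz, Step 1 gives
\[
|\Gamma_{\psi\wedge M}(k)|\le\|\kappa\|\,\E[k\wedge(N+N')],
\]
where $\|\kappa\|$ is the total variation norm. Thus the conclusion of Step 2 holds for $\psi$ whenever $\E X$ or $\E N$ is finite. With $z=1$, this is the claimed equality.

For $z<1$ we always have $\E N\le\E T\,\E Y<\infty$. Couple the truncations so that both tend to infinity as $z\uparrow1$. By Lemma~\ref{lem:arr}(a), the first $k$ arrivals on each side and their overshoots eventually agree with those of the untruncated process. Fatou's lemma gives \eqref{eq:bal} at $z=1$.
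\end{proof}

From now on $z=1$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Write $\Gamma$ for $\Gamma_\psi$ with $\psi(y)=y^2$. Then
\begin{equation}\label{eq:quad}
\Gamma(k)=2\sum_{i+j\le k}\P(B_{ij})+\sum_{i+j=k+1}\E\big[2e_{ij}+1+(2e_{ij}+2)\ind_{B_{ij}};\ \sigma_i\wedge\tau_j<\infty\big].
\end{equation}
The first sum has $k(k-1)/2$ terms and the second has $k$. When $q=1$, every $B_{ij}$ occurs, and
\begin{equation}\label{eq:critical}
\Gamma(k)=k^2+2k+4\sum_{i+j=k+1}\E e_{ij}.
\end{equation}
By Lemma~\ref{lem:arr}(c) and the independence of the two sides, the conditional mean of $e_{ij}$ given $\sigma_i$ and $\tau_j$ lies in $[r_-,r_+]$. Since $\P(\sigma_i\wedge\tau_j<\infty)\le1-(1-q)^2$, we obtain the following.

\begin{fact}\label{fact:quad}
We always have $\Gamma(k)\le k^2+(2+4r_+)k$. The inequality is strict if $q<1$, $r_+<\infty$, and $k\ge1$. If $q=1$, then $\Gamma(k)\ge k^2+(2+4r_-)k$.
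\end{fact}

If $q=1$, then \eqref{eq:bal} gives $(1-p)\E Y^2\ge p(\E X^2+(2+4r_-)\E X)$, that is, $p\le p_*(r_-)$. Next suppose that $0<p\le p_*(r_+)$, so that $r_+$ and $\E X^2$ are finite. If $q<1$, then equality in \eqref{eq:bal} gives $(1-p)\E Y^2<p(\E X^2+(2+4r_+)\E X)$, which contradicts $p\le p_*(r_+)$. So $q=1$ on $[0,p_*(r_+)]$. This proves \eqref{eq:bounds} and the formula for $p_c$ in the geometric case.

Now let $\nu$ be geometric and $p>p_c$, so that $q<1$. By Lemma~\ref{lem:arr}, given $j\le N$, the overshoot $o_j$ is positive with probability $\alpha$. If it is zero, there is a further arrival with probability $q$. Hence $\P(N\ge j)=q\rho^{j-1}$, and $\E N<\infty$. The conditional mean of $e_{ij}$ is $r$, so \eqref{eq:quad} becomes
\[
\Gamma(k)=2q^2\sum_{n=0}^{k-2}(n+1)\rho^n+(2+4r)q\sum_{n=0}^{k-1}\rho^n+kq^2\rho^{k-1}.
\]
We have $g(\rho)=\E\sum_{n=0}^{X-1}\rho^n$. Averaging over $X$ and using equality in \eqref{eq:bal} gives \eqref{eq:q}. The right side of \eqref{eq:q} is continuous and strictly increasing in $q\in[0,1)$. It vanishes at $q=0$ and tends to $\E X^2+(2+4r)\E X$ as $q\uparrow1$. The remaining assertions follow. \qed

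\section{Proof of Theorem~\ref{thm:order}}\label{sec:order}

For an integer $s\ge1$, let $\psi_s$ be the even function with $\psi_s(0)=0$ and $\Delta\psi_s(y)=2\cdot\ind\{|y|<s\}$. Write $\Gamma_s$ for $\Gamma_{\psi_s}$. For $y\ge0$ we have $\nabla\psi_s(y)=2((y+1)\wedge s)-1$. Consequently,
\begin{gather}
y(y\wedge s)\le\psi_s(y)\le2y(y\wedge s),\label{eq:huber}\\
(e_{ij}+1)\wedge s\le Z_{ij}\le6\big((e_{ij}+1)\wedge s\big)\quad\text{on }\{\sigma_i\wedge\tau_j<\infty\}.\label{eq:Z}
\end{gather}
Part (a) follows from one estimate in each phase.

\begin{lemma}\label{lem:lower}
If $q=1$, then $\Gamma_s(k)\ge k(k\wedge s)/36$ for all $k,s\ge1$.
\end{lemma}

\begin{proof}
The case $k=1$ follows from \eqref{eq:Z}. Let $k\ge2$ and $n=\lceil k/3\rceil$, so that $2n\le k$. Let $C$ be the event that $o_j\ge k$ for some $j\le n$.

Suppose that $\P(C)\ge1/2$. On $C$ we have $o_j\ge n$ for all $j\in[n,k+1-n]$, and this range contains at least $k/3$ integers. With probability at least $1/4$, both $C$ and its counterpart on the left occur. By \eqref{eq:Z}, the second sum in \eqref{eq:Gamma} is at least $\frac14\cdot\frac k3\cdot\frac{k\wedge s}3$.

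Otherwise $\P(o_j<k)\geq1/2$ for all $j\le n$. Split $\{0,\dots,k-1\}$ into $\lceil k/s\rceil\le2k/(k\wedge s)$ intervals $I$ of at most $s$ integers each. By the Cauchy--Schwarz inequality, the first sum in \eqref{eq:Gamma} is at least
\[
2\sum_I\Big(\sum_{j\le n}\P(o_j\in I)\Big)^2\ge2\Big(\frac n2\Big)^2\frac{k\wedge s}{2k}\ge\frac{k(k\wedge s)}{36}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:upper}
If $q<1$ and $\E X<\infty$, then there is an $s\ge1$ with $\E\Gamma_s(X)\le2^{15}\,\E[X(X\wedge s)]$.
\end{lemma}

\begin{proof}
Let $b$ be the size of the first cluster to arrive, with $b=\infty$ if there is none. For integers $t\ge1$ put
\[
m(t)=\E[b\wedge t]=\sum_{y=0}^{t-1}\P(b>y),\qquad u(t)=\frac t{m(t)}.
\]
Both functions are nondecreasing. Since $m(t)\ge(1-q)t$, the function $m$ is unbounded and $u$ is bounded.

\emph{Step 1: for all $s\ge1$ and $1\le t\le k$,}
\begin{equation}\label{eq:kernel}
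\Gamma_s(k)\le32\,k\,u(k)\,m(s)\min\Big\{1,\ \frac{m(t)}{m(k)}+\frac{u(s)}{u(t)}\Big\}.
\end{equation}
The sizes of successive arriving clusters are independent copies of $b$, stopped at the first infinite value. Let $V$ be the number of copies needed for their sum to reach $k$. Wald's identity for $b\wedge k$ gives $m(k)\E V\le2k$, that is, $\E V\le2u(k)$. So the expected number of these $V$ copies that exceed $y$ is at most $2u(k)\P(b>y)$. A cluster contains at most one arrow with overshoot $y$, and contains one only if its size exceeds $y$. Therefore, for $j\le k$,
\begin{gather*}
\P(j\le N,\,o_j\ge y)\le2u(k)\P(b>y),\\
w(y):=\sum_{i=1}^k\P(i\le N,\,o_i=y)\le2u(k)\P(b>y).
\end{gather*}
Also $\sum_yw(y)\le k$. By \eqref{eq:Gamma} and \eqref{eq:Z}, we have $\Gamma_s(k)\le12S_1+2S_2$, where
\[
S_1=\sum_{j=1}^k\sum_{y=0}^{s-1}\P(j\le N,\,o_j\ge y),\qquad S_2=2\sum_{y\geq0}w(y)\sum_{y'=y}^{y+s-1}w(y').
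\]
We have $S_1\le2ku(k)m(s)$, and also $S_1\le ks\le ku(k)m(s)\,u(s)/u(t)$.

The inner sum in $S_2$ is always at most $2u(k)m(s)$. For $y\ge t$ it is at most $2u(k)s\,\P(b>t)\le2u(k)m(s)\,u(s)/u(t)$, because $t\,\P(b>t)\le m(t)$. Moreover, $\sum_{y<t}w(y)\le2u(k)m(t)=2k\,m(t)/m(k)$. Thus
\[
S_2\le4ku(k)m(s)\min\Big\{1,\ 2\frac{m(t)}{m(k)}+\frac{u(s)}{u(t)}\Big\}.
\]
Combining the bounds on $S_1$ and $S_2$ gives \eqref{eq:kernel}.

\emph{Step 2: choosing $s$.}
We use a standard discretization of a concave function. Let $s_0=1$, and let $s_{n+1}$ be the least $t$ with $m(t)\ge16m(s_n)$ and $u(t)\ge16u(s_n)$. If there is no such $t$, set $s_{n+1}=\infty$ and stop. This happens after finitely many steps because $u$ is bounded. Let $I_n=[s_n,s_{n+1})\cap\Z$ and $M_n=\E[Xu(X);X\in I_n]$. Fix an $n$ that maximizes $2^{-n}M_n$. Let $s$ be the largest element of $I_n$ with $m(s)<16m(s_n)$.

Let $k\in I_n$. If $k\le s$, then $u(k)\le k/m(s_n)\le16k/m(s)$. If $k>s$, then $m(k)\ge16m(s_n)$, which forces $u(k)<16u(s_n)\le16s/m(s)$. Hence
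\[
m(s)M_n\le16\,\E[X(X\wedge s)].
\]
If $k\in I_{n+1+d}$ with $d\ge0$, take $t=s_{n+1+\lfloor d/2\rfloor}$. The minimum in \eqref{eq:kernel} is then at most $2\cdot16^{-\lfloor d/2\rfloor}\le8\cdot4^{-d}$. Since $M_{n'}\le2^{n'-n}M_n$ for every $n'$, we conclude that
\begin{align*}
\E\Gamma_s(X)&\le32\,m(s)M_n\Big(2+\sum_{d\ge0}8\cdot4^{-d}\,2^{d+1}\Big)\\
&\le32\cdot16\cdot34\;\E[X(X\wedge s)]\le 2^{15}\,\E[X(X\wedge s)].\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}(a)]
If $q=1$, then \eqref{eq:bal}, \eqref{eq:huber}, and Lemma~\ref{lem:lower} give $p\,\E[X(X\wedge s)]\le72(1-p)\E[Y(Y\wedge s)]$ for every $s$. So $p/(1-p)\le72\Lambda$. If $q<1$, then equality in \eqref{eq:bal}, together with \eqref{eq:huber} and Lemma~\ref{lem:upper}, gives $(1-p)\E[Y(Y\wedge s)]\le2^{15}p\,\E[X(X\wedge s)]$ for some $s$. So $p/(1-p)\ge2^{-15}\Lambda$.
\end{proof}

For part (b) we use Erickson's test \cite{Erickson}. When only one of $\E\zeta^\pm$ is infinite, it reduces to the strong law of large numbers.

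\begin{fact}\label{fact:erickson}
Let $\zeta$ be integer-valued with $\E|\zeta|=\infty$ and $\P(\zeta<0)>0$. Put $J(\zeta)=\sum_{y\ge1}y\,\P(\zeta=y)/\E[\zeta^-\wedge y]$. The random walk with steps distributed as $\zeta$ tends to $-\infty$ almost surely if $J(\zeta)<\infty$. It is almost surely unbounded above if $J(\zeta)=\infty$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:order}(b)]
Let $0<p<1$, and suppose that $J<\infty$. Let the $n$th step of a walk be $+Y$ if site $n$ holds $Y$ arrows, and $-X$ if it holds $X$ blockades. Then $J(\zeta)=J(1-p)/p$, so the walk tends to $-\infty$. If an arrow from site $n$ reaches $0$, then all blockades on sites $1,\dots,n$ are destroyed by arrows from those sites, and the walk is nonnegative at time $n$. Hence $N<\infty$ almost surely, and $q<1$.

Now suppose that $J=\infty$. Use the steps $+Y$, $-Y$, and $-X$ for left arrows, right arrows, and blockades. Each destroyed left arrow uses up one other particle, so $N$ is at least the supremum of this walk. It suffices to show that $J(\zeta)=\infty$.

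Put $H(t)=\E[X\wedge t]+\E[Y\wedge t]$, which tends to infinity and bounds $\E[\zeta^-\wedge t]$. If $J(\zeta)<\infty$, then $\sum_{y\ge1} y\nu_y/H(y)<\infty$. Both $H(t)$ and $t/H(t)$ are nondecreasing, so $(y\wedge t)/H(t)\le y/H(y)$. Dominated convergence gives $\E[Y\wedge t]/H(t)\to0$. Then $H(t)\le2\E[X\wedge t]$ for large $t$, and so $J<\infty$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:spacing}}\label{sec:spacing}

Throughout this section, $r_+<\infty$ and the support of $\nu$ has greatest common divisor $1$. Let $\gamma_k(\lambda)$ be the value of $\Gamma(k)$ at $p=0$. We first show that these numbers detect the spacing law. We then choose $\mu$ so that the threshold detects them.

\begin{proposition}\label{prop:rigid}
If $\gamma_k(\lambda)$ is independent of $\lambda$ for every $k$, then $\nu$ is geometric.
\end{proposition}

\begin{proof}
Let $p=0$. Let $S_n$ be the charge of the arrows on sites $1,\dots,n$. With two velocities, these sites produce $\max_{0\le n'\le n}S_{n'}$ arrivals. So the $j$th arrival comes from site $A_j=\min\{n:S_n\ge j\}$ and has overshoot $S_{A_j}-j$. Both are independent of the spacings. With $(x_n')$ an independent copy of $(x_n)$, equation \eqref{eq:critical} reads
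\begin{gather*}
\gamma_k(\lambda)=k^2+2k+8\sum_{n,n'\ge1}c_{n,n'}\,\P_\lambda(x_n<x'_{n'}),\\
c_{n,n'}=\sum_{i+j=k+1}\E[o_j;A_j=n]\,\P(A_i=n').
\end{gather*}
The $c_{n,n'}$ are nonnegative, do not depend on $\lambda$, and have sum at most $kr_+$.

\emph{Step 1: $c_{1,2}=c_{2,1}$ for every $k$.}
Fix $\beta\in(0,1)$ and an atomless law $\lambda_0$. Let a spacing be uniform on $[1,2]$ with probability $1-\beta$, and be $\delta$ times a sample from $\lambda_0$ with probability $\beta$. As $\delta\to0$, the probability that $x_n<x'_{n'}$ converges to $\beta^{n+n'}\P_{\lambda_0}(x_n<x'_{n'})$ plus a term that does not depend on $\lambda_0$. By hypothesis and dominated convergence, the power series
\[
\sum_{n,n'\geq1}c_{n,n'}\,\beta^{n+n'}\,\P_{\lambda_0}(x_n<x'_{n'})
\]
is therefore independent of $\lambda_0$. Its coefficient of $\beta^3$ is $c_{1,2}\pi+c_{2,1}(1-\pi)$, where $\pi=\P_{\lambda_0}(x_1<x_2')$. We have $\pi=1$ for the uniform law on $[1,2]$ and $\pi=3/4$ for an exponential law. So $c_{1,2}=c_{2,1}$.

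\emph{Step 2: there is a constant $c\ge0$ such that}
\begin{equation}\label{eq:cauchy}
\sum_{l\ge1}\nu_l\nu_{j+l}=c\,\nu_j\qquad\text{for all }j\ge1.
\end{equation}
For $0<t<1$, let $F_n=\sum_{j\ge1}\P(A_j=n)t^j$ and $G_n=\sum_{j\geq1}\E[o_j;A_j=n]t^j$. Step 1 says that $G_1F_2=G_2F_1$. For a nonnegative integer-valued variable $W$, put
\[
F[W]=\sum_{j\ge1}\P(W\ge j)t^j,\qquad G[W]=\sum_{j\ge1}\E[(W-j)^+]t^j=\frac{t\,\E W-F[W]}{1-t}.
\]
Let $W_1=S_1^+$, $W_2=S_2^+\ind\{S_1\le0\}$, and $a=\E[t^{S_1};S_1\ge1]$. Then $F_1=F[W_1]$ and $G_1=G[W_1]$. Splitting according to whether $S_1\geq1$ gives $F_2=F[W_2]+aF_1$ and $G_2=G[W_2]+aG_1$. Hence
\[
0=G_1F_2-G_2F_1=\frac t{1-t}\big(\E W_1\,F[W_2]-\E W_2\,F[W_1]\big).
\]
So $\P(W_2=j)$ is proportional to $\P(W_1=j)=\nu_j/2$ for $j\ge1$. Since
\[
\P(W_2=j)=\tfrac12\nu_0\nu_j+\tfrac14\sum_{l\ge1}\nu_l\nu_{j+l},
\]
we obtain \eqref{eq:cauchy}.

\emph{Step 3: solving \eqref{eq:cauchy}.}
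This is a case of a lemma of Shanbhag \cite{Shanbhag}. We include the standard Choquet--Deny argument. By \eqref{eq:cauchy}, the positive part of the support of $\nu$ is closed under taking positive differences. Euclid's algorithm gives $\nu_1>0$. If $c=0$, then $\nu_j=0$ for $j\ge2$, and $\nu$ is geometric with $\alpha=0$.

Suppose that $c>0$. Summing \eqref{eq:cauchy} over $j$ shows that $c\le(1-\nu_0)/2$. So there is $\alpha\in(0,1)$ for which $\pi_l=\nu_l\alpha^l/c$, $l\ge1$, is a probability distribution. The sequence $h_j=\nu_j\alpha^{-j}$ satisfies $h_j=\sum_l\pi_lh_{j+l}$. Put $H_j=\sum_{n\ge0}h_{j+n}\sum_{l>n}\pi_l$, which is finite because $\sum_{l>n}\pi_l\le\alpha^n/c$. Then
\[
H_j-H_{j+1}=h_j-\sum_l\pi_lh_{j+l}=0,
\]
so $h_j\le H_j=H_1$. Thus $h$, evaluated along a random walk with step law $\pi$ started from $j$, is a bounded martingale. Its limit is almost surely constant by the Hewitt--Savage law, so the martingale is constant. As $\pi_1>0$, this gives $h_{j+1}=h_j$. Hence $\nu$ is geometric.
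\end{proof}

\begin{lemma}\label{lem:limit}
For fixed $k$ and $\lambda$, we have $\Gamma(k)\to\gamma_k(\lambda)$ as $p\to0$, uniformly in $\mu$.
\end{lemma}

\begin{proof}
Start from the configuration at $p=0$, and replace each site by a blockade cluster independently with probability $p$. At $p=0$ the first $k$ arrivals on each side are determined by an almost surely finite set of sites. With probability tending to $1$, and not depending on $\mu$, none of these sites is replaced. The random variables averaged in \eqref{eq:quad} are then unchanged. It remains to bound their second moments uniformly in $p$ and $\mu$. This follows from Lemma~\ref{lem:arr}(c) and
\[
\E[(Y-l)^2;Y\ge l]\le2\sum_{n\ge l}\E[(Y-n)^+]\le2r_+\sum_{n\ge l}\P(Y\ge n)\le2r_+(r_++1)\P(Y\ge l).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spacing}]
Suppose that $\nu$ is not geometric. By Proposition~\ref{prop:rigid}, there are $k$, $\lambda$, $\lambda'$, and $\varepsilon>0$ with $\gamma_k(\lambda')=\gamma_k(\lambda)+3\varepsilon$. For a large integer $M$, let $X=M^2$ with probability $M^{-3}$, and $X=k$ otherwise. Fact~\ref{fact:quad} gives
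\begin{align}
\E\Gamma(X)&\le M+(2+4r_+)/M+\Gamma(k)&&\text{for all }p,\label{eq:up}\\
\E\Gamma(X)&\ge M+(1-M^{-3})\Gamma(k)&&\text{if }q=1.\label{eq:down}
\end{align}
Put $\eta(p)=(1-p)\E Y^2/p$, a decreasing function of $p$. By Proposition~\ref{prop:bal}, $\eta(p)\ge\E\Gamma(X)$, with equality if $q<1$. If $\eta(p)\ge M$, then $p\le\E Y^2/M$. By Lemma~\ref{lem:limit}, for such $p$ and either spacing law, $\Gamma(k)$ differs from $\gamma_k$ by an amount that tends to $0$ as $M\to\infty$. Fix $M$ large.

Under $\lambda$, if $\eta(p)>M+\gamma_k(\lambda)+\varepsilon$, then \eqref{eq:up} rules out equality, so $q=1$. Under $\lambda'$, if $p>0$ and $q=1$, then \eqref{eq:down} gives first $\eta(p)\ge M$ and then $\eta(p)\ge M+\gamma_k(\lambda')-\varepsilon$. Therefore
\[
\eta\big(p_c^-(\mu,\nu,\lambda)\big)\le M+\gamma_k(\lambda)+\varepsilon<M+\gamma_k(\lambda')-\varepsilon\le\eta\big(p_c^+(\mu,\nu,\lambda')\big).
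\]
This gives $p_c^+(\mu,\nu,\lambda')<p_c^-(\mu,\nu,\lambda)$. Conversely, for geometric $\nu$ the threshold does not depend on $\lambda$, by Theorem~\ref{thm:main}.
\end{proof}

\end{document}
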